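\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\ep}{\varepsilon}
\newcommand{\sT}{s_{\rm T}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\begin{document}
\title{\Large Yakhot's growth law fails for\\ randomly stirred Navier--Stokes flows}
\author{Claude}
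\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Yakhot's formula predicts that the turbulent flame speed of the inviscid G-equation grows like $A/\sqrt{\log A}$ with the flow intensity $A$. It rests on a model of turbulence in which the three dimensional Navier--Stokes equations are stirred by a Gaussian force with a power law spectrum. We prove that in this model, on the torus and at every fixed Reynolds number, the turbulent flame speed exists, is deterministic, and grows linearly in $A$ in all directions. Equivalently, it stays bounded away from zero as the laminar speed vanishes. The result applies to weak solutions, and no global regularity is assumed. We also prove the linear law for isotropic renewing flows of arbitrary roughness in all dimensions, unless their cycles move the fluid rigidly. For periodically restarted Navier--Stokes turbulence we obtain a linear lower bound that is uniform in the Reynolds number.
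\end{abstract}

\noindent{\bf Keywords:} G-equation, stochastic Navier--Stokes equations, rough isotropic flows, propagation anomaly, front speed growth laws.

\smallskip
\noindent{\bf MSC2020:} 35B27, 35F21, 35Q30, 60H15, 76F25.

\section{Introduction}

Stirring makes a premixed flame travel faster, and combustion theory has long tried to say by how much. Damk\"ohler \cite{Dam} proposed that in strong turbulence the turbulent flame speed $\sT$ is proportional to the root mean square velocity $u_{\rm rms}$. Yakhot \cite{Yak} used the renormalization theory of \cite{YO} to derive instead the formula
\be\label{eq:yakhot}
\frac{\sT}{s_l}=\exp\left(\frac{u_{\rm rms}^2}{\sT^2}\right),
\ee
where $s_l$ is the laminar flame speed. The two predictions disagree on a basic point. As $s_l\to0$ in a given flow, the first keeps $\sT$ positive, while \eqref{eq:yakhot} sends it to zero. Physical arguments for a positive limit were given by Pocheau \cite{Poc} and by Mayo and Kerstein \cite{MK}, who named it the \emph{propagation anomaly}. In this paper we prove that the anomaly occurs in the flow model behind \eqref{eq:yakhot}.

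The flame front is described as a level set of a solution of the G-equation
\be\label{eq:G}
G_t+V(x,t)\cdot DG+s_l|DG|=0,\qquad G(x,0)=p\cdot x,
\ee
where $V$ is an incompressible flow and $p$ is a unit vector. See the survey \cite{XYR}. For $\ep\ge0$, an \emph{$\ep$-path} is an absolutely continuous curve with $|\dot\gamma(t)-V(\gamma(t),t)|\le\ep$ for a.e.\ $t$. A $0$-path is called an \emph{orbit}. If $V$ is Lipschitz in $x$, the viscosity solution of \eqref{eq:G} is
\be\label{eq:control}
G(x,t)=\min\{p\cdot\gamma(0)\ |\ \gamma \text{ is an $s_l$-path on $[0,t]$ and } \gamma(t)=x\}.
\ee
For rougher flows we take \eqref{eq:control}, which is Huygens' principle, as the definition of $G$. The turbulent flame speed is
\be\label{eq:limit}
\lim_{t\to+\infty}-\frac{G(x,t)}{t},
\ee
provided that this limit exists locally uniformly in $x$ and is a constant.

To introduce the intensity $A>0$, we set $s_l=1$ and replace $V(x,t)$ by $AV(x,At)$. The resulting speed is denoted by $\sT(p,A)$. Time is rescaled because faster eddies also turn over faster: this change maps Navier--Stokes flows to Navier--Stokes flows with the same Reynolds number. If $\sigma(p,\ep)$ is the speed \eqref{eq:limit} for the original flow $V$ and $s_l=\ep$, then
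\be\label{eq:scaling}
\sT(p,A)=A\,\sigma(p,1/A).
\ee
Thus \eqref{eq:yakhot} predicts growth of order $A/\sqrt{\log A}$, and the propagation anomaly is the same as linear growth in $A$.

The limit \eqref{eq:limit} is known to exist for periodic flows \cite{CNS,XY10}, for steady random flows \cite{NN,CS}, and for classes of random flows that decorrelate in time \cite{BIN,ZZ}. The growth law is $A/\log A$ for the cellular flow \cite{XY13}. It is linear for the 1-1-1 ABC flow and the Kolmogorov flow, which have unbounded periodic orbits \cite{XYZ,KLX}. Jing, Xin and Yu \cite{JXY} began the rigorous study of Yakhot's law. They excluded all rates between $A/\log A$ and $A$ for steady periodic Lipschitz flows in the plane with bounded swirls, and they observed that a log-Lipschitz cellular flow produces Yakhot's rate. They left open the case of isotropic and rough turbulent flows, and suggested that roughness combined with strong mixing might give an intermediate rate.

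We consider three classes of random flows. Let $\T^n=\R^n/\Z^n$, and let $H$ be the space of divergence free, mean zero fields in $L^2(\T^3,\R^3)$.

\begin{itemize}
\item[(I)] \emph{Randomly stirred Navier--Stokes flows.} For $\nu>0$, consider
\be\label{eq:SNS}
du+(u\cdot Du+D\pi-\nu\Delta u)\,dt=Q\,dW,\qquad {\rm div}\,u=0\quad\text{on }\T^3.
\ee
Here $W$ is a cylindrical Wiener process on $H$, and $Q$ is a scalar Fourier multiplier with
\be\label{eq:Q}
C^{-1}|k|^{-y/2}\le Q_k=Q_{-k}\le C|k|^{-y/2}\qquad\text{for some } y>1.
\ee
The force of Yakhot and Orszag \cite{YO} is the case $y=3$. Smaller values of $y$ give rougher flows.

Let $H_N\subset H$ be spanned by the modes with $\max_i|k_i|\le N$. The Galerkin approximation of \eqref{eq:SNS} in $H_N$ has a stationary solution $u^N$, unique in law. We call any limit in law of a subsequence of $u^N$ in $C([0,\infty),H^{-3})$ a \emph{stationary Galerkin limit}. This is the classical construction of stationary weak solutions \cite{FG}. We check in Section 3 that such limits exist for all $y>1$.

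\item[(II)] \emph{Isotropic renewing flows on $\R^n$, $n\ge2$.} Let $V_0$ be a continuous, divergence free random field on $\R^n\times[0,1]$. Assume that $O^{-1}V_0(Ox+h,t)$ has the same law as $V_0$ for all orthogonal $O$ and all $h\in\R^n$, and that
\be\label{eq:exp}
\E\exp\Big(c\max_{|x|\le1,\ 0\le t\le1}|V_0(x,t)|\Big)<\infty\qquad\text{for some }c>0.
\ee
The flow $V$ runs through independent copies of $V_0$ on the cycles $[m,m+1)$. We call it \emph{rigid} if, for each $h\in\R^n$, almost surely there are orbits with $\gamma(1)=0$, $\gamma'(1)=h$ and $\gamma'(0)-\gamma(0)=h$. For Lipschitz $V_0$ this says that the flow map of a cycle is a translation. Gaussian fields with the Kolmogorov spectrum give flows that are not rigid; see Remark \ref{rmk:gauss}.

\item[(III)] \emph{Restarted Navier--Stokes turbulence.} Let $\mu$ be a translation invariant probability measure on $H$ with full support and finite second moment. Take a random Leray--Hopf solution of the unforced Navier--Stokes equations on $\T^3\times[0,1]$, with viscosity $\nu$ and initial law $\mu$, whose law is translation invariant. The last property can always be arranged by a uniform random shift. The flow $V$ runs through independent copies of this solution on the cycles $[m,m+1)$. Since the data may be large, a cycle may last any number of turnover times.
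\end{itemize}

Our main result concerns the first class.

\begin{theo}\label{theo:main}
Let $\nu>0$ and assume \eqref{eq:Q}. There are constants $c,C>0$, depending only on $\nu$ and $Q$, with the following property. Let $V$ be any stationary Galerkin limit of \eqref{eq:SNS}, or any of the flows $u^N$. For every unit vector $p$ and every $A>0$, the turbulent flame speed $\sT(p,A)$ exists almost surely, is deterministic, and satisfies
$$
cA\le \sT(p,A)\le 1+CA.
$$
Moreover, $\displaystyle\lim_{A\to+\infty}\frac{\sT(p,A)}{A}=c_p$ exists, and $c_p\geq c$.
\end{theo}

The next theorem is a counterpart of the dichotomy of \cite{JXY} for isotropic random flows. In this theorem $G$ is replaced by its expectation in \eqref{eq:limit}, and $t$ runs through the ends of cycles. By isotropy the speed does not depend on $p$.

\begin{theo}\label{theo:iso}
Let $V$ be an isotropic renewing flow. Then $\sT(A)$ exists for $A\ge1$, and the following holds.
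\begin{itemize}
\item[\upshape(1)] If $V$ is not rigid, then $\displaystyle\lim_{A\to+\infty}\sT(A)/A$ exists and lies in $(0,\infty)$.
\item[\upshape(2)] If $V$ is rigid and $|DV_0|\le K$ for a constant $K$, then $\sT(A)\le e^K$.
\end{itemize}
\end{theo}

Part (1) requires no modulus of continuity, so it covers the rough regime. For the third class, the Reynolds number may be sent to infinity in any way.

\begin{theo}\label{theo:uniform}
There is $c=c(\mu)>0$ such that, for every $\nu\in(0,1]$ and every flow in {\upshape(III)}, the speed $\sT(p,A)$ exists almost surely, is deterministic, and satisfies
$$
\sT(p,A)\ge cA\qquad\text{for all unit vectors $p$ and all } A>0.
$$
\end{theo}

In particular, we may take $\nu=\nu_0/A$. Then $AV(x,At)$ describes a fluid of fixed viscosity $\nu_0$ that is stirred harder and harder. Its root mean square velocity is $O(A)$ by the energy inequality, so \eqref{eq:yakhot} fails along this limit as well.

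\begin{rmk}
The constant $c$ in Theorem \ref{theo:main} depends on $\nu$. We do not prove uniformity in the Reynolds number under continuous stirring. Also, our constants are small, so the results say nothing against \eqref{eq:yakhot} as a fit at moderate intensity. On the other hand, the lower bound in Theorem \ref{theo:main} is not an artifact of choosing \eqref{eq:control} as the solution for a rough flow. The same bound holds for all the spatially smooth flows $u^N$, for which \eqref{eq:G} has a unique viscosity solution.
\end{rmk}

$\bullet$ {\bf Sketch of the proof.} Follow the leading point of the burnt region together with a second burnt point at a fixed distance from it. Suppose that the first point has no drift, and that the second has a definite chance to overtake it. Then the larger of the two positions increases on average. We choose a new pair and repeat. This idea is due to Cranston, Scheutzow and Steinsaltz \cite{CSS,SS}, who proved that sets spread linearly under spatially regular flows that are white in time; see also \cite{DKK}. A Navier--Stokes flow has memory, so its leading point is not a typical particle and may well have a drift. In addition, neither the flow nor its orbits are known to be unique. We proceed as follows.

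\medskip
{\bf Step 1:} \emph{Prove a two-particle criterion that allows memory and nonunique orbits.} In Proposition \ref{prop:criterion} the leading point is chosen with respect to a corrected coordinate $p\cdot x+\chi$.

\medskip
{\bf Step 2:} \emph{Construct a corrector $\chi$ that removes the drift of every particle, uniformly in $N$.} We show that the velocity field seen from a particle mixes exponentially. Mixing of $u^N$ itself, uniformly in $N$, was proved for sufficiently regular forces by Odasso \cite{Oda}, following Da Prato and Debussche \cite{DD}. We use their strategy of coupling near the state of rest. Correctors for the field seen from a particle are familiar from the theory of turbulent diffusion \cite{FK,KPS}.

\medskip
{\bf Step 3:} \emph{Make the second particle overtake the first, and remove the cutoff.} With positive probability the force creates a shear flow whose effect exceeds that of the corrector. Shear flows also serve as controls in \cite{BBPS}. We do not know that the fastest orbits of $u^N$ converge to orbits of the limit. We therefore pass to the limit in the two-particle inequality, which involves only orbits with deterministic starting points.

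\medskip
\noindent{\bf More notations:} $\|\cdot\|_r$ is the norm of $L^r(\T^n)$, $\tau_xa=a(x+\cdot)$, and $b^+=\max\{b,0\}$. The letter $m$ denotes a nonnegative integer. The total variation distance is normalized to be at most $1$.

\medskip
\noindent{\bf Outline of the paper.} Section 2 contains the general criterion. Theorem \ref{theo:main} is proved in Section 3, and Theorems \ref{theo:iso} and \ref{theo:uniform} in Section 4.

\section{Motion of the leading point}

By a \emph{periodic flow} we mean a field $V\in L^1_{\rm loc}([0,\infty),C(\T^n,\R^n))$ that is divergence free and has mean zero for a.e.\ $t$. Paths are taken in $\R^n$ unless stated otherwise. We use two classical facts on differential inclusions, valid for all $\ep\ge0$; see \cite[Sections 5 and 7]{Dei}.

\begin{itemize}
\item[(P1)] If $V^j\to V$ in $L^1([0,T],C(\T^n))$, then any sequence of $\ep$-paths of $V^j$ with bounded initial points has a subsequence converging uniformly to an $\ep$-path of $V$.
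\item[(P2)] (Kneser's theorem.) The set reached at time $T$ by $\ep$-paths starting from a nonempty connected set is nonempty and connected.
\end{itemize}

Both facts also hold for fields on $\R^n$ that are continuous on each cycle and satisfy a common bound $|V|\le K(1+|x|)^{1/2}$, with locally uniform convergence in (P1). By (P1), maxima over paths starting in a compact set are upper semicontinuous functions of $V$. This gives the measurability of all the suprema below.

The first lemma is the isoperimetric argument of \cite{CNS,BIN}. Its constants do not depend on the flow.

\begin{lem}\label{lem:reach}
Let $\ep>0$.
\begin{itemize}
\item[\upshape(1)] For a periodic flow, any two points of $\T^n$ are joined by an $\ep$-path in $\T^n$ over any time interval of length at least $C_n/\ep$.
\item[\upshape(2)] For a divergence free field on $\R^n$ as above, the set reached from a point by $\ep$-paths in time $t$ has diameter at least $\ep t$.
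\end{itemize}
\end{lem}

\begin{proof}
By mollification and (P1), we may assume that $V$ is smooth. Let $\cR_t$ be the set reached from $x_0$, in $\T^n$ or $\R^n$ respectively. It has positive volume for $t>0$. For a compactly supported Lipschitz function $w_0$, let $w(x,t)$ be the maximum of $w_0(\gamma(0))$ over $\ep$-paths with $\gamma(t)=x$. This function is locally Lipschitz and solves $w_t+V\cdot Dw=\ep|Dw|$ a.e. Integrate in $x$ and let $w_0$ decrease to the indicator of $\{x_0\}$. Incompressibility and lower semicontinuity of the total variation give
$$
|\cR_{t_2}|-|\cR_{t_1}|\ge\ep\int_{t_1}^{t_2}{\rm Per}(\cR_t)\,dt.
$$
On $\R^n$, the isoperimetric inequality yields $|\cR_t|\ge|B_{\ep t}|$, which proves (2). On $\T^n$, it yields $|\cR_t|>1/2$ for $t\ge C_n/(2\ep)$. The same holds for the set reached backward in time from the second point. The two sets meet at the middle of the time interval, which proves (1).
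\end{proof}

For a periodic flow and $\ep\ge0$, put
$$
M_\ep(t_1,t_2)=\max\{p\cdot(\gamma(t_2)-\gamma(t_1))\ |\ \gamma\text{ is an $\ep$-path on }[t_1,t_2]\}.
$$

\begin{lem}\label{lem:exist}
Let $V$ be a random periodic flow that is stationary and ergodic under the unit time shift, with $b=\E\int_0^1\|V(t)\|_\infty dt<\infty$. For $s_l=\ep>0$, the limit \eqref{eq:limit} exists almost surely and equals
$$
\sigma(p,\ep)=\lim_{m\to\infty}\frac{\E M_\ep(0,m)}{m}\le\ep+b.
$$
In particular, $\sigma(p,\ep)$ is nondecreasing in $\ep$.
\end{lem}

\begin{proof}
$M_\ep$ is subadditive and $|M_\ep(t_1,t_2)|\le\int_{t_1}^{t_2}(\ep+\|V\|_\infty)$. By Kingman's theorem, $M_\ep(0,m)/m$ converges almost surely to the stated limit. Let $T=C_n/\ep$ and $m=\lfloor t-T\rfloor$. By Lemma \ref{lem:reach}, an integer translate of a path attaining $M_\ep(0,m)$ can be continued so as to end at $x$ at time $t$. Together with the obvious opposite inequality, this gives
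$$
|p\cdot x-G(x,t)-M_\ep(0,m)|\le\int_m^{m+T+1}(\ep+\|V(r)\|_\infty)\,dr\qquad\text{for all }x.
$$
The right hand side is $o(m)$ almost surely by the ergodic theorem.
\end{proof}

The following criterion is the source of our lower bounds. It involves only orbits, so the bound does not depend on $\ep$.

\begin{prop}\label{prop:criterion}
Let $V$ be as in Lemma \ref{lem:exist}, and let $\{\cF_m\}$ be a filtration such that $V|_{[0,m]}$ is $\cF_m$-measurable. Let $\chi_m\in C(\T^n)$ and $g_m\geq0$ be $\cF_m$-measurable, with $\sup_m\E\|\chi_m\|_\infty<\infty$ and $\E g_m\ge c$. Write $\phi_m(x)=p\cdot x+\chi_m(x)$ and
$$
\Psi_m(x,x')=\max\{\phi_{m+1}(\gamma(m+1))\ |\ \gamma\text{ is an orbit and }\gamma(m)\in\{x,x'\}\}.
$$
Suppose that for every $m$ and every deterministic pair with $|x-x'|=1/4$,
\be\label{eq:criterion}
\E[\Psi_m(x,x')\,|\,\cF_m]\ge\phi_m(x)+g_m\qquad\text{almost surely}.
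\ee
Then $\sigma(p,\ep)\ge c$ for every $\ep>0$.
\end{prop}

\begin{proof}
We compute conditional expectations with a regular conditional law of $(V|_{[m,m+1]},\chi_{m+1})$ given $\cF_m$. By (P1), $\Psi_m$ is upper semicontinuous in $(x,x')$. Also,
$$
|\Psi_m(x,x')-p\cdot x|\le\frac14+\int_m^{m+1}\|V\|_\infty\,dt+\|\chi_{m+1}\|_\infty .
$$
By Fatou's lemma, the left hand side of \eqref{eq:criterion} is almost surely upper semicontinuous in $(x,x')$. The right hand side is continuous. Using a countable dense set of pairs, we see that almost surely \eqref{eq:criterion} holds for all pairs at once.

Let $\cR_m$ be the set reached at time $m$ by orbits starting in $\{p\cdot x\le0\}$, and let $\ell_m=\sup_{\cR_m}\phi_m$. The set $\cR_m$ is unbounded, and it is connected by (P2). Hence for every $x\in\cR_m$ there is $x'\in\cR_m$ with $|x-x'|=1/4$. For any such pair, $\ell_{m+1}\ge\Psi_m(x,x')$. Taking the conditional expectation and then the supremum over $x\in\cR_m$, we get
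$$
\E[\ell_{m+1}\,|\,\cF_m]\ge\ell_m+g_m.
$$
Finally, $\ell_0\ge-\|\chi_0\|_\infty$ and $\ell_m\le M_\ep(0,m)+\|\chi_m\|_\infty$. So $\E M_\ep(0,m)\ge cm-C$.
\end{proof}

In three dimensions we separate the two particles with shear flows $e\sin(2\pi k\cdot x)$. Let $\cS$ be the finite set of pairs $(k,e)$ of nonzero vectors in $\{-1,0,1\}^3$ with $k\cdot e=0$.

\begin{lem}\label{lem:shear}
There is $c_0>0$ such that whenever $|p|=1$ and $|h|=1/4$, some $(k,e)\in\cS$ satisfies $(p\cdot e)\sin(\pi k\cdot h)\ge c_0$.
\end{lem}

\begin{proof}
The vectors $k\in\{-1,0,1\}^3$ that are not parallel to $p$ span $\R^3$. So one of them has $0<|k\cdot h|<1$. The vectors $e$ with $(k,e)\in\cS$ span $k^\perp$ and come in opposite pairs. Hence the maximum over $\cS$ is positive for each $(p,h)$. The lemma follows by continuity and compactness.
\end{proof}

\section{Proof of Theorem \ref{theo:main}}

In this section, constants may depend on $\nu$ and $Q$, but never on $N$ or on the unit vector $p$. Let $\Pi_N$ be the orthogonal projection of $L^2(\T^3,\R^3)$ onto $H_N$, and put $B_0(a,b)=\Pi_N(a\cdot Db)$. Until Section \ref{sec:limit}, $u$ denotes the solution of the finite dimensional equation
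\be\label{eq:galerkin}
du=(\nu\Delta u-B_0(u,u))\,dt+\Pi_NQ\,dW,\qquad u(0)=a\in H_N.
\ee
We write $\Prob_a$ and $\E_a$ for the corresponding probability and expectation.

Let $X_t(x)$ be the orbit of $u$ with $X_0(x)=x$. The field seen from this particle is $\eta(t)=\tau_{X_t(x)}u(t)$. Since $X_t(x)$ is $C^1$ in $t$, we have
\be\label{eq:eta}
d\eta=(\nu\Delta\eta-B_1(\eta,\eta))\,dt+\Pi_NQ\,d\widetilde W,\qquad\eta(0)=\tau_xa,
\ee
where $B_1(a,b)=B_0(a-a(0),b)$ and $d\widetilde W=\tau_{X_t(x)}dW$. Here we used that translations commute with $Q$. They are also orthogonal maps, so $\widetilde W$ is again a cylindrical Wiener process. Since $\langle B_i(a,b),b\rangle=0$, both equations have unique global solutions. Denote the Markov semigroups of \eqref{eq:galerkin} and \eqref{eq:eta} by $P^0_t$ and $P^1_t$. All norms below are translation invariant, so every bound on the norms of $u$ also holds for $\eta$.

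\subsection{Estimates independent of the cutoff}

Let $\Lambda=(-\Delta)^{1/2}$ and $S(t)=e^{\nu t\Delta}$. Fix $\alpha$ and $q<\infty$ with
$$
\max\Big\{0,\frac y2-1\Big\}<\alpha<\frac{y-1}2,\qquad q\ge6,\qquad\alpha q>3.
$$
Let $\cE$ be the space of $a\in H$ with $\|a\|_\cE=\|\Lambda^\alpha a\|_q<\infty$. It is separable and embeds in $C(\T^3)$.

The cutoff is a cube, so the projections $\Pi_N$ are uniformly bounded on $L^r$ for $1<r<\infty$. Hence the usual heat kernel bounds give, for $0<t\le1$, $\theta\ge0$, $1<r_1<\infty$ and $r_1\le r_2\le\infty$,
\be\label{eq:heat}
\|\Lambda^\theta S(t)\Pi_N\,{\rm div}F\|_{r_2}\le Ct^{-\frac{1+\theta}2-\frac32(\frac1{r_1}-\frac1{r_2})}\|F\|_{r_1}.
\ee
We also use the product estimate in Bessel potential spaces \cite{KP}:
\be\label{eq:product}
\|fg\|_{H^{\beta,q}}\le C(\|f\|_\infty\|g\|_{H^{\beta,q}}+\|g\|_\infty\|f\|_{H^{\beta,q}}),\qquad\beta\ge0.
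\ee
Together they imply
\be\label{eq:bilinear}
\|\Lambda^\theta S(t)B_i(a,b)\|_\cE\le Ct^{-\frac{1+\theta}2}\|a\|_\cE\|b\|_\cE,\qquad i=0,1.
\ee

Let $z(t)=\int_0^tS(t-r)Q\,dW(r)$. We have $\sum_k|k|^{2\alpha'-y-2}<\infty$ for some $\alpha'>\alpha$. So Kolmogorov's criterion shows that $z$ is a centered Gaussian element of $C([0,T],\cE)$. Put
$$
Z_T=\sup_N\sup_{t\le T}\big(\|\Pi_Nz(t)\|_\cE+\|\Pi_Nz(t)\|_\infty\big)\le C\sup_{t\le T}\|z(t)\|_\cE.
$$
Then $Z_T$ has all moments, $Z_T\to0$ as $T\to0$, and $\Prob(Z_T\le\delta)>0$ for all $T,\delta>0$. For $t_0\le t$,
\be\label{eq:mild}
u(t)=S(t-t_0)u(t_0)-\int_{t_0}^tS(t-r)B_0(u,u)\,dr+\Pi_N\big(z(t)-S(t-t_0)z(t_0)\big).
\ee
In particular, $\|u(t)\|_\cE\le\|a\|_\cE+Ct^{1/2}\sup_{[0,t]}\|u\|_\cE^2+Z_t$ for $t\le 1$. A continuity argument then gives, for every $R$,
\be\label{eq:short}
\lim_{t\to0}\ \sup_N\sup_{\|a\|_\cE\le R}\Prob_a\Big(\sup_{[0,t]}\|u\|_\cE>R+1\Big)=0.
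\ee

The next lemma is pathwise. Its last part is a version of the bound of Foias, Guillop\'e and Temam \cite{FGT} that allows a rough force.

\begin{lem}\label{lem:local}
There is $c_1\in(0,1)$ such that the following holds with $t_*(K)=\min\{1,c_1K^{-4}\}$. Let $0\le t_0<t\le T$ and $K\ge\|u(t_0)\|_6+2Z_T$.
\begin{itemize}
\item[\upshape(1)] If $t-t_0\le t_*(K)$, then $\|u(t)\|_\infty\le CK(t-t_0)^{-1/4}$.
\item[\upshape(2)] If $K\le R$ and $t_*(R)/2\le t-t_0\le t_*(R)$, then $\|u(t)\|_\cE\le C_RK$.
\item[\upshape(3)] $\displaystyle\int_0^1\|u\|_\infty\,dt\le C\Big(1+Z_1^2+\int_0^1\|u\|_6^2\,dt\Big)$.
\end{itemize}
\end{lem}

\begin{proof}
\emph{Proof of (1).} Use \eqref{eq:mild}, and \eqref{eq:heat} with $(r_1,r_2)=(3,6)$ and $(6,\infty)$. We get
\begin{align*}
\|u(t)\|_6&\le K+C\int_{t_0}^t(t-r)^{-3/4}\|u\|_6^2\,dr,\\
\|u(t)\|_\infty&\le CK(t-t_0)^{-1/4}+C\int_{t_0}^t(t-r)^{-3/4}\|u\|_6\|u\|_\infty\,dr.
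\end{align*}
If $c_1$ is small, the first line and continuity give $\|u\|_6\le2K$ on the interval in question. The supremum $Y$ of $(t-t_0)^{1/4}\|u(t)\|_\infty$ on this interval is finite. By the second line, $Y\le CK+Cc_1^{1/4}Y$. This proves (1) for small $c_1$.

\smallskip
\emph{Proof of (2).} By (1), $\|u\|_\infty\le C_RK$ on $[t_0+t_*(R)/4,t]$. Let $t_1<t_2$ lie in this interval, and let $\beta\geq0$ and $0<\theta\le1/2$ satisfy $\beta+\theta\le\alpha$. By \eqref{eq:heat}, \eqref{eq:product} and \eqref{eq:mild},
$$
\|\Lambda^{\beta+\theta}u(t_2)\|_q\le C\big((t_2-t_1)^{-\theta/2}+C_RR\big)\sup_{[t_1,t_2]}\|\Lambda^\beta u\|_q+CZ_T.
$$
Start from $\beta=0$ and apply this finitely many times, each time moving the left end of the interval slightly to the right. This gives (2).

\smallskip
\emph{Proof of (3).} Let $K(t)=1+2Z_1+\|u(t)\|_6$ and $t_0=0$. Given $t_j<1$, put $K_j=K(t_j)$. Let $t_{j+1}$ be the smallest of the following three times: $t_j+c_1K_j^{-4}$, the first time after $t_j$ at which $K=K_j/2$, and $1$. Since $K\ge1$ is continuous, this gives a finite partition of $[0,1]$. By (1),
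$$
\int_{t_j}^{t_{j+1}}\|u\|_\infty\,dt\le CK_j^{-2}.
$$
For the last interval, $K_j^{-2}\le1$. For any other interval, either $K_j^{-2}\le C\int_{t_j}^{t_{j+1}}K^2dt$ (first case), or $K_j^{-2}=K_{j+1}^{-2}/4$ (second case). Therefore
$$
\sum_jK_j^{-2}\le1+C\int_0^1K^2\,dt+\frac14\sum_jK_j^{-2},
$$
and (3) follows.
\end{proof}

Write $L(a)=1+\|a\|_2^2$.

\begin{lem}\label{lem:moments}
There are $c,C>0$ such that
\be\label{eq:drift}
\E_aL(u(m))^j\le e^{-cm}L(a)^j+C\qquad(j=1,2),
\ee
\be\label{eq:moment}
\E_a\Big(\sup_{[0,1]}\|u\|_2^2+\int_0^1\big(\|u\|_6^2+\|u\|_\infty\big)\,dt\Big)^2\le CL(a)^2.
\ee
Moreover, given $R,\delta>0$, every sufficiently large integer $T$ satisfies
\be\label{eq:return}
\inf_N\inf_{L(a)\le R}\Prob_a(\|u(T)\|_\cE\le\delta)>0.
\ee
\end{lem}

\begin{proof}
For $\lambda\ge0$, let
$$
z^\lambda(t)=\int_0^te^{-\lambda(t-r)}S(t-r)Q\,dW(r)=z(t)-\lambda\int_0^te^{-\lambda(t-r)}S(t-r)z(r)\,dr.
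$$
Let $v=u-\Pi_Nz^\lambda$ and $\zeta=\sup_N\sup_{t\le T}\|\Pi_Nz^\lambda(t)\|_\infty$. Then $v_t=\nu\Delta v-B_0(u,u)+\lambda\Pi_Nz^\lambda$. Integration by parts gives
$$
|\langle B_0(u,u),v\rangle|=|\langle u\cdot Dv,\Pi_Nz^\lambda\rangle|\le\zeta(\|v\|_2+\zeta)\|Dv\|_2.
$$
By the inequalities of Young and Poincar\'e,
\be\label{eq:energy}
\frac d{dt}\|v\|_2^2+\nu\|Dv\|_2^2\le C\zeta^2\big(\|v\|_2^2+\zeta^2+\lambda^2\big)\qquad\text{on }[0,T].
\ee

First take $T=1$. Gronwall's inequality gives
$$
\|u(1)\|_2\le e^{-2\pi^2\nu+C\zeta^2}\|a\|_2+Ce^{C\zeta^2}(\zeta^2+\lambda\zeta)+\zeta.
$$
The second formula for $z^\lambda$ shows that $z^\lambda\to0$ in $C([0,1],\cE)$ almost surely as $\lambda\to\infty$. Since $z^\lambda$ is Gaussian, Fernique's inequality gives $\E e^{C'\zeta^2}\to1$ for each fixed $C'$. So we can fix $\lambda$ such that
$$
(\E_a\|u(1)\|_2^4)^{1/4}\le e^{-\nu}\|a\|_2+C.
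$$
Iteration yields \eqref{eq:drift}. The bounds for $\sup\|u\|_2^2$ and $\int\|u\|_6^2$ in \eqref{eq:moment} follow from \eqref{eq:energy} and $\|u\|_6\le C\|Dv\|_2+\zeta$. The bound for $\int\|u\|_\infty$ then follows from Lemma \ref{lem:local}(3).

For \eqref{eq:return}, take $\lambda=0$ and work on the event $\{Z_T\le\delta'\}$. Its probability is positive and does not depend on $N$ or $a$. If $\delta'$ is small, \eqref{eq:energy} gives $\|v(t)\|_2^2\le e^{-\nu t}R+C\delta'^4$, and then
$$
\int_{T-1}^T\|u\|_6^2\,dt\le C(e^{-\nu T}R+\delta'^2).
$$
Hence there is $t_0\in[T-t_*(1),T-t_*(1)/2]$ with $\|u(t_0)\|_6^2\le C(e^{-\nu T}R+\delta'^2)$. For large $T$ and small $\delta'$, Lemma \ref{lem:local}(2) gives $\|u(T)\|_\cE\le\delta$.
\end{proof}

\subsection{Loss of memory}

\begin{lem}\label{lem:mixing}
Let $i\in\{0,1\}$, and let $a,a'\in H_N$.
\begin{itemize}
\item[\upshape(1)] Given $t,R,\delta>0$, there is $\rho\in(0,1]$, independent of $N$, such that
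$$
\|P^i_t(a,\cdot)-P^i_t(a',\cdot)\|_{\rm TV}\le\delta\qquad\text{if }\|a\|_\cE\le R\text{ and }\|a-a'\|_\cE\le\rho.
$$
\item[\upshape(2)] If $|f|\le L$, then $|P^i_mf(a)-P^i_mf(a')|\le Ce^{-cm}(L(a)+L(a'))$.
\end{itemize}
\end{lem}

\begin{proof}
\emph{Proof of (1).} Write $\eta$ for the process with semigroup $P^i$ started at $a$. By \eqref{eq:short}, for small $t_0\le \min\{t,1\}$ we have $\sup_{[0,t_0]}\|\eta\|_\cE\le R+1$ with probability at least $1-\delta/2$. Let $t_1$ be the minimum of $t_0$ and the first time at which $\|\eta\|_\cE=R+2$. Put $\omega(r)=1-r/t_0$. On $[0,t_1]$, solve
$$
w_r=\nu\Delta w-B_i(\eta,w)-B_i(w,\eta)-\omega B_i(w,w),\qquad w(0)=a'-a.
$$
If $t_0$ is small in terms of $R$, then \eqref{eq:bilinear} gives $\|w\|_\cE\le2\rho$ on $[0,t_1]$. Now use \eqref{eq:bilinear} with $\theta=y/2-\alpha$, which lies in $(0,1)$. By \eqref{eq:Q},
$$
\|Q^{-1}w(r)\|_2\le C\|\Lambda^\theta w(r)\|_\cE\le C_R\,\rho\,r^{-\theta/2}.
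$$
On $[0,t_1]$, the process $\eta'=\eta+\omega w$ starts at $a'$ and solves the same equation as $\eta$, with the additional adapted force $-w/t_0$. Continue $\eta'$ after $t_1$ without additional force. We have
$$
\int_0^{t_1}\|Q^{-1}w/t_0\|_2^2\,dr\le C(R,t_0)\rho^2.
$$
By Girsanov's theorem and Pinsker's inequality, for small $\rho$ the law of $\eta'(t_0)$ is within $\delta/2$ of $P^i_{t_0}(a',\cdot)$. Also, $\eta'(t_0)=\eta(t_0)$ on $\{t_1=t_0\}$. This proves the bound at time $t_0$, and hence at time $t$.

\smallskip
\emph{Proof of (2).} This is Harris' theorem. We follow \cite{HM} to see that the constants are uniform. Let $C_1$ be the constant $C$ in \eqref{eq:drift}. Let $\rho$ be given by (1) for $t=R=1$ and $\delta=1/2$. Apply \eqref{eq:return} with $R=8C_1$ and $\delta=\rho/2$, and then (1). We obtain an integer $T$ with $e^{-cT}\le1/8$ and a number $\kappa\in(0,1)$, both independent of $N$, such that
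$$
\|P^i_T(a,\cdot)-P^i_T(a',\cdot)\|_{\rm TV}\le1-\kappa\qquad\text{if }\Sigma:=L(a)+L(a')\le8C_1.
$$
Put $\beta=\kappa/(2C_1)$ and $d(a,a')=\mathbf 1_{a\ne a'}(2+\beta\Sigma)$. Under a maximal coupling, the expectation of $d$ at time $T$ is at most $2-\kappa+\beta\Sigma/8$ if $\Sigma\le8C_1$, and at most $2+3\beta\Sigma/8$ otherwise. So $P_T^i$ contracts $d$ by a fixed factor less than $1$. Iterating, and using \eqref{eq:drift} for the remaining steps, we get (2).
\end{proof}

\begin{cor}\label{cor:invariant}
Equation \eqref{eq:galerkin} has a unique invariant probability measure $\mu_N$, which is translation invariant. The family $\{\mu_N\}$ is tight in $\cE$, and for every $\delta>0$,
$$
\sup_N\int\big(L(a)^2+\|a\|_\infty\big)\,d\mu_N<\infty,\qquad\inf_N\mu_N(\|a\|_\cE\le\delta)>0.
$$
\end{cor}

\begin{proof}
Existence and the bound on $L^2$ follow from \eqref{eq:drift}. Uniqueness follows from Lemma \ref{lem:mixing}, and implies translation invariance. By stationarity and \eqref{eq:moment}, the integrals of $\|a\|_6^2$ and $\|a\|_\infty$ are bounded. The lower bound for small balls follows from \eqref{eq:return}. Finally, stationarity and Lemma \ref{lem:local}(2) give
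$$
\mu_N(\|a\|_\cE>C_RR)\le\Prob(\|u^N(0)\|_6+2Z_1>R)\le CR^{-2}.
$$
The same bound holds with a slightly larger $\alpha$. Tightness follows by compact embedding.
\end{proof}

\subsection{The corrector and the overtaking event}

\begin{lem}\label{lem:corrector}
There are functions $\chi^N:H_N\to\R$ with $|\chi^N|\le C_2L$ such that
$$
Y(x)=p\cdot X_1(x)+\chi^N(\tau_{X_1(x)}u(1))
$$
satisfies
\be\label{eq:martingale}
\E_aY(x)=p\cdot x+\chi^N(\tau_xa)\qquad\text{for all }a\in H_N,\ x\in\R^3.
\ee
The functions $\chi^N\circ\Pi_N$ are equicontinuous on bounded subsets of $\cE$.
\end{lem}

\begin{proof}
Let $f(a)=\E_a[p\cdot X_1(0)]$. By \eqref{eq:moment}, $|f|\le CL$. The velocity of the particle is the value of $\eta(t)$ at the origin. So the Markov property of $\eta$ gives
$$
P^1_mf(\tau_xa)=\E_a\int_m^{m+1}p\cdot u(X_t(x),t)\,dt.
$$
The map $X_t$ preserves volume on $\T^3$, and $u$ has mean zero. Hence the right hand side has integral zero over $x\in\T^3$. Since $L(\tau_xa)=L(a)$, Lemma \ref{lem:mixing}(2) gives
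$$
|P^1_mf(a)|\le\int_{\T^3}|P^1_mf(a)-P^1_mf(\tau_xa)|\,dx\le Ce^{-cm}L(a).
$$
Define $\chi^N=\sum_{m\ge0}P^1_mf$. Then $|\chi^N|\le C_2L$ and $\chi^N=f+P^1_1\chi^N$, which is \eqref{eq:martingale}.

To prove equicontinuity on $\{\|a\|_\cE\le R\}$, write, for $0<t<1\le m$,
$$
\chi^N(a)=\E_a[p\cdot X_t(0)]+\E_a[p\cdot(X_m(0)-X_t(0))]+O(e^{-cm}L(a)).
$$
The last term is uniformly small for large $m$. The first term is uniformly small for small $t$, by \eqref{eq:short}, \eqref{eq:moment} and the Cauchy--Schwarz inequality. Fix such $m$ and $t$. The middle term is the expectation of a function of $\eta|_{[t,m]}$ whose second moment is at most $C_Rm^2$, by Lemma \ref{lem:moments}. Its values at $a$ and $a'$ therefore differ by at most
$$
C_R\,m\,\|P^1_t(a,\cdot)-P^1_t(a',\cdot)\|_{\rm TV}^{1/2}.
$$
We conclude by Lemma \ref{lem:mixing}(1) and the uniform boundedness of $\Pi_N$ on $\cE$.
\end{proof}

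\begin{lem}\label{lem:overtake}
There are $\delta,c_2>0$ such that, with $g(a)=c_2(1-\|a\|_\cE/\delta)^+$,
\be\label{eq:gain}
\E_a\max\{Y(x),Y(x')\}\ge p\cdot x+\chi^N(\tau_xa)+g(a)
\ee
for all $N\ge1$, all $a\in H_N$ and all $x,x'$ with $|x-x'|=1/4$.
\end{lem}

\begin{proof}
We have $\max\{Y(x),Y(x')\}=Y(x)+(Y(x')-Y(x))^+$. By \eqref{eq:martingale}, it suffices to show that $\Prob_a(Y(x')-Y(x)\ge1)\ge c_2$ when $\|a\|_\cE\le\delta$.

By translation, assume $x=0$ and $x'=h$. Take $(k,e)$ from Lemma \ref{lem:shear}. Fix $\psi\in C_c^\infty(0,1)$ with $2c_0\int\psi\ge4C_2+3$, and set
$$
U(x,t)=\psi(t)\,e\sin\big(2\pi k\cdot(x-h/2)\big).
$$
Then $U(\cdot,t)\in H_N$ and $B_0(U,U)=0$. The quantity $k\cdot x$ is constant along orbits of $U$. So its time one map $\Phi$ satisfies
$$
p\cdot(\Phi(h)-\Phi(0))=p\cdot h+2(p\cdot e)\sin(\pi k\cdot h)\int\psi\ \ge\ 4C_2+2.
$$

Consider the event $\Omega_\delta=\{\sup_{[0,1]}\|z-U\|_\cE\le\delta\}$. By the Cameron--Martin formula and the symmetry of the ball,
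$$
\Prob(\Omega_\delta)\ge\exp\Big(-\frac12\int_0^1\|Q^{-1}(U_t-\nu\Delta U)\|_2^2\,dt\Big)\,\Prob\Big(\sup_{[0,1]}\|z\|_\cE\le\delta\Big)\ge c_2(\delta)>0,
$$
uniformly in $p$ and $h$. The difference $w=u-U$ satisfies
$$
w(t)=S(t)a+\Pi_N(z-U)(t)-\int_0^tS(t-r)\big(B_0(U,w)+B_0(w,U)+B_0(w,w)\big)\,dr.
$$
Let $\|a\|_\cE\le\delta$. By \eqref{eq:bilinear}, the singular Gronwall inequality and continuity, $\sup_{[0,1]}\|w\|_\cE\le C\delta$ on $\Omega_\delta$ when $\delta$ is small. Since $U$ is Lipschitz, also $|X_1-\Phi|\le C\delta$ everywhere. Fix $\delta$ so small that $|X_1-\Phi|\le1/2$ and $L(u(1))=L(w(1))\le2$ on $\Omega_\delta$. On this event,
$$
Y(h)-Y(0)\ge(4C_2+2)-1-4C_2=1.
$$
This proves the lemma.
\end{proof}

\subsection{Removing the cutoff}\label{sec:limit}

\begin{proof}[Proof of Theorem \ref{theo:main}]
By Corollary \ref{cor:invariant},
$$
c:=\inf_N\int g\,d\mu_N>0,\qquad C:=\sup_N\int\|a\|_\infty\,d\mu_N<\infty.
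$$
In view of \eqref{eq:scaling} and the monotonicity of $\sigma$ in $\ep$, it suffices to verify the hypotheses of Lemma \ref{lem:exist} and Proposition \ref{prop:criterion} with these constants. For $V=u^N$, ergodicity follows from Lemma \ref{lem:mixing}, and \eqref{eq:criterion} follows from \eqref{eq:gain} and the Markov property. It remains to treat the limits.

\smallskip
\emph{Step 1: Limits exist and satisfy the hypotheses of Lemma \ref{lem:exist}.} By \eqref{eq:moment}, $\sup_{[0,T]}\|u^N\|_2$ is bounded in probability. Since $\|B_0(a,a)\|_{H^{-3}}\le C\|a\|_2^2$, the same is true of the Lipschitz norm of $u^N-\Pi_Nz$ as a curve in $H^{-3}$. So $\{u^N\}$ is tight in $C([0,\infty),H^{-3})$.

Let $u$ be the limit in law of a subsequence. It is stationary. By Skorokhod's theorem, we may assume that the convergence is almost sure. The measures $\mu_N$ are tight in $\cE$, and the topologies of $\cE$ and $H^{-3}$ agree on compact subsets of $\cE$. Hence
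\be\label{eq:strong}
u^N(t)\to u(t)\quad\text{in $\cE$, in probability, for every }t.
\ee
Together with the fourth moment bound on $\|u^N(t)\|_2$, this allows us to pass to the limit in the nonlinear term. So $u$ is a weak martingale solution of \eqref{eq:SNS}, as in \cite{FG}. Also $\E\|u(t)\|_\infty\le C$ by Fatou's lemma, and $\E g(u(t))\ge c$. In particular, $u$ is a periodic flow in the sense of Section 2.

Let $F$ and $F'$ be continuous functions on $C([0,j],H^{-3})$, bounded by $1$, where $j\le m$ are integers. Lemma \ref{lem:mixing}(2) with $i=0$ gives
$$
\big|{\rm Cov}\big(F(u^N),F'(u^N(m+\cdot))\big)\big|\le C'e^{-c'(m-j)},
$$
with constants independent of $N$. This passes to the limit. Thus $u$ is mixing, and hence ergodic, under the unit time shift.

\smallskip
\emph{Step 2: The corrector converges.} By Lemma \ref{lem:corrector} and the Arzel\`a--Ascoli theorem, a further subsequence of $\chi^N\circ\Pi_N$ converges uniformly on compact subsets of $\cE$. The limit $\chi$ is continuous, and $|\chi|\le C_2L$. Let $\cF_m$ be generated by $u|_{[0,m]}$, and put
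$$
\chi_m(x)=\chi(\tau_xu(m)),\qquad g_m=g(u(m)).
$$
Translations act continuously on $\cE$, so $\chi_m\in C(\T^3)$. Also $\E\|\chi_m\|_\infty\le C_2\E L(u(0))<\infty$.

\smallskip
\emph{Step 3: The inequality \eqref{eq:criterion} holds for $u$.} Fix $m$ and $x,x'$ with $|x-x'|=1/4$. Let $\gamma^N_x$ be the orbit of $u^N$ on $[m,m+1]$ starting at $x$. The law of $u^N$ is translation invariant, so $\E|\dot\gamma^N_x(t)|^2$ does not depend on $x$. Averaging over $x\in\T^3$ and using incompressibility, we get
\be\label{eq:velocity}
\E|\dot\gamma^N_x(t)|^2=\E\|u^N(t)\|_2^2\le C'.
\ee
Hence the triples $(u^N,\gamma^N_x,\gamma^N_{x'})$ are tight, with the uniform topology for the curves. After passing to a subsequence and changing the probability space, they converge almost surely to a triple $(u,\gamma,\gamma')$. The law of $u$ is unchanged, and \eqref{eq:strong} still holds.

By \eqref{eq:strong}, $u^N(\gamma^N_x(t),t)\to u(\gamma(t),t)$ in probability for each $t$. By \eqref{eq:velocity}, the convergence also holds in $L^1(d\Prob\,dt)$. So $\gamma$ is an orbit of $u$, and likewise $\gamma'$. Put
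$$
Y^N_x=p\cdot\gamma^N_x(m+1)+\chi^N\big(\tau_{\gamma^N_x(m+1)}u^N(m+1)\big).
$$
These variables have bounded second moments. By \eqref{eq:strong} and Step 2, they converge in probability to $\phi_{m+1}(\gamma(m+1))$, which is at most $\Psi_m(x,x')$. The same holds with $x'$ and $\gamma'$ in place of $x$ and $\gamma$.

Let $F\ge0$ be bounded and continuous on $C([0,m],H^{-3})$. By \eqref{eq:gain} and the Markov property,
$$
\E\Big[F(u^N)\Big(\max\{Y^N_x,Y^N_{x'}\}-p\cdot x-\chi^N(\tau_xu^N(m))-g(u^N(m))\Big)\Big]\ge0.
$$
All terms are uniformly integrable. Letting $N\to\infty$, we obtain
$$
\E\big[F(u)\big(\Psi_m(x,x')-\phi_m(x)-g_m\big)\big]\ge0.
$$
This inequality involves only the law of $u$. Since $F$ is arbitrary, it implies \eqref{eq:criterion}. The theorem follows.
\end{proof}

\section{Other flows}

When the cycles are independent and statistically homogeneous, no corrector is needed. This allows us to treat arbitrary roughness and arbitrary Reynolds numbers.

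\subsection{Isotropic renewing flows}

We first show that isotropy and incompressibility force two particles to overtake each other.

\begin{lem}\label{lem:pair}
Let $n\ge2$. Let $\Phi_j={\rm id}+\xi_j$ be independent copies of a random volume preserving homeomorphism ${\rm id}+\xi$ of $\R^n$, where the field $\xi$ is homogeneous and isotropic. Assume that
$$
\E|\xi(0)|^4\le\kappa,\qquad\E|\xi(h_0)-\xi(0)|^2\ge\theta>0,\qquad|h_0|=r.
$$
Write $X_m=\Phi_m\circ\dots\circ\Phi_1$. For each $m\ge C_nr^2\kappa\theta^{-3}$ there is $r_*\in[0,2r]$ such that
$$
\E\max\{p\cdot X_m(x),p\cdot X_m(x')\}\ge p\cdot x+r\qquad\text{whenever }|p|=1,\ |x-x'|=r_*.
$$
\end{lem}

\begin{proof}
By the spectral representation of isotropic vector fields \cite{Yag}, there are finite measures $\lambda_1,\lambda_2$ on $(0,\infty)$ such that
$$
\E\big(p\cdot(\xi(h)-\xi(0))\big)^2=\sum_{i=1}^2\int_0^\infty\!\!\int_{S^{n-1}}\big(1-\cos(\rho\,\omega\cdot h)\big)w_i(\omega)\,d\omega\,\lambda_i(d\rho),
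$$
where $w_1=(p\cdot\omega)^2$ and $w_2=1-w_1$. The inner integral is comparable to $\min\{\rho^2|h|^2,1\}$, with constants depending only on $n$. This follows from Taylor's formula for small $\rho|h|$, from the Riemann--Lebesgue lemma for large $\rho|h|$ (here $n\ge2$ is used), and from positivity and compactness in between. Consequently,
\be\label{eq:variance}
\E\big(p\cdot(\xi(h)-\xi(0))\big)^2\ge c_n\theta\qquad\text{for all }|h|\ge r,\ |p|=1.
\ee

Let $D_j(h)=X_j(h)-X_j(0)$. The map $h\mapsto D_j(h)$ preserves volume. So $|D_j(h)|<r$ on at most a fraction $2^{-n}$ of the ball $B_{2r}$. By Fubini's theorem, there is $h\in B_{2r}$ with
$$
\sum_{j=0}^{m-1}\Prob(|D_j(h)|\ge r)\ge\frac m2.
$$
Isotropy gives $\E\xi=0$, so $X_j(x)$ and $D_j(h)$ are martingales. Let $J=p\cdot(D_m(h)-h)$. By \eqref{eq:variance}, $\E J^2\ge c_n\theta m/2$. By Burkholder's inequality, $\E J^4\le C\kappa m^2$. Since $\E J=0$, H\"older's inequality gives
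$$
\E J^+=\frac12\E|J|\ge\frac{(\E J^2)^{3/2}}{2(\E J^4)^{1/2}}\ge c_n'\,\theta^{3/2}\kappa^{-1/2}\sqrt m\ge3r.
$$
Thus $\E(p\cdot D_m(h))^+\ge r$ for all unit vectors $p$. By isotropy, the same holds for every vector of length $r_*=|h|$. The conclusion follows from homogeneity and $\E X_m(x)=x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:iso}]
Let $\ep=1/A\le1$. The reversed field $\widetilde V_0(x,t)=-V_0(x,1-t)$ is also homogeneous, isotropic and divergence free, and satisfies \eqref{eq:exp}. Let $\widetilde V$ be the renewing flow built from it. By \eqref{eq:exp} and a union bound over unit cubes, $\sup_{x,t}|V_0(x,t)|(1+|x|)^{-1/2}$ has all moments. So (P1) and (P2) apply. For the same reason, over a fixed number of cycles, the displacements of paths from a bounded set are dominated by a variable with all moments.

Let $\cR_m$ be the set reached from $0$ at time $m$ by $\ep$-paths of $\widetilde V$, and let $\ell_m=\max_{x\in\cR_m}p\cdot x$. By \eqref{eq:control} and isotropy, $\ell_m$ has the law of $-G(0,m)$ for the flow $V$ with $s_l=\ep$. Restarting from a maximizing point shows that $\E\ell_{k+m}\ge\E\ell_k+\E\ell_m$. Hence $\sigma(\ep)=\lim\E\ell_m/m$ exists, and it is nondecreasing in $\ep$.

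\smallskip
\emph{Upper bound.} Suppose an $\ep$-path starts in a given unit cube and travels a distance $R$ during one cycle. Then $|\widetilde V|\ge R-1$ somewhere within distance $R$ of that cube during the cycle. By \eqref{eq:exp}, this has probability at most $Ce^{-cR}$. Now fix lattice points $i_0=0,i_1,\dots,i_m$. By independence, the probability that some $\ep$-path lies in $i_j+[0,1)^n$ at each time $j\le m$ is at most $\prod_jCe^{-c|i_j-i_{j-1}|}$. Summing over all such sequences gives $\E e^{c\ell_m/2}\le C^m$ for $m\geq1$. By Jensen's inequality, $\sigma(\ep)\le C$.

\smallskip
\emph{Proof of (1).} Mollify $\widetilde V$ in $x$ with a radial kernel at scale $1/j$. Let ${\rm id}+\xi^j$ be the flow map of the first cycle. It preserves volume, $\xi^j$ is homogeneous and isotropic, and $\E|\xi^j(0)|^4\le\kappa$ uniformly in $j$.

Suppose that $\liminf_j\E|\xi^j(h)-\xi^j(0)|^2=0$ for every $h$. Then, for each $h$, the difference tends to zero almost surely along a subsequence. By (P1), $V$ would be rigid. So there are $h_0$ and $\theta>0$ such that Lemma \ref{lem:pair} applies for all large $j$, with the same $r$ and $m$. Along a subsequence, the distances given by that lemma converge to some $r_*\le2r$. By (P1) and Fatou's lemma, whenever $|x-x'|=r_*$,
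\be\label{eq:isogain}
\E\max\{p\cdot\gamma(m)\ |\ \gamma\text{ is an orbit of $\widetilde V$ and }\gamma(0)\in\{x,x'\}\}\ge p\cdot x+r.
\ee

Let $k\ge4r/\ep$ be an integer and condition on the first $k$ cycles. Choose $x\in\cR_k$ with $p\cdot x=\ell_k$. The set $\cR_k$ is connected, and by Lemma \ref{lem:reach}(2) its diameter is at least $4r$. So it contains a point $x'$ with $|x-x'|=r_*$. Applying \eqref{eq:isogain} to the next $m$ cycles gives $\E\ell_{k+m}\ge\E\ell_k+r$. Therefore $\sigma(\ep)\ge r/m$ for all $\ep\in(0,1]$, and (1) follows from \eqref{eq:scaling}.

\smallskip
\emph{Proof of (2).} The flow map of each cycle is a translation, and its mean displacement is zero by isotropy. By Gronwall's inequality, the displacement of an $\ep$-path over the cycle differs from that of the translation by at most $\ep e^K$. So $\sigma(\ep)\le\ep e^K$, which is (2).
\end{proof}

\begin{rmk}\label{rmk:gauss}
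Let $V_0=V_0(x)$ be a continuous, homogeneous, isotropic, divergence free Gaussian field with a nonzero spectral density. An example is the field with the Kolmogorov energy spectrum $k^{-5/3}$ for $k\ge1$. Then \eqref{eq:exp} holds, and the flow is not rigid. Indeed, suppose a compactly supported vector measure annihilates $V_0$ almost surely. Its Fourier transform is parallel to $k$ on a set of positive measure, and hence for all $k\neq0$ by analyticity. So the measure annihilates every sinusoidal shear flow. By the Hahn--Banach theorem, these shear flows lie in the support of the law of $V_0$ for the locally uniform topology. By (P1), this excludes rigidity.
\end{rmk}

\subsection{Restarted Navier--Stokes turbulence}

We use two classical properties of a Leray--Hopf solution $u$ on $\T^3\times[0,1]$, that is, a weak solution satisfying the strong energy inequality. See \cite{FGT} and \cite[Chapters 6 and 8]{RRS}. First, $u(t)$ is continuous in $x$ for a.e.\ $t$, and
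\be\label{eq:FGT}
\int_0^1\|u(t)\|_\infty\,dt\le C_\nu(1+\|u(0)\|_2^2).
\ee
Second, if $U$ is a smooth solution with the same viscosity and $|DU|\le K$, then
\be\label{eq:weakstrong}
\|u(t)-U(t)\|_2\le e^{Kt}\|u(0)-U(0)\|_2.
\ee
The constant in \eqref{eq:FGT} depends on $\nu$, but it will not enter the lower bound.

\begin{proof}[Proof of Theorem \ref{theo:uniform}]
By \eqref{eq:FGT} and the independence of the cycles, Lemma \ref{lem:exist} applies. We use Proposition \ref{prop:criterion} with $\chi_m=0$ and constant $g_m$. Let $u$ be the solution on the first cycle. For $|h|=1/4$, put
$$
I(u)=\int_{\T^3}\big(\Psi_0(x,x+h)-p\cdot x\big)\,dx.
$$
By independence and translation invariance, it suffices to prove $\E I(u)\ge c(\mu)>0$.

Let $u^j$ be spatial mollifications of $u$, and let $X^j$ be their time one maps. Then $\int_{\T^3}(X^j(x)-x)\,dx=0$, and $|X^j(x)-x|\le\int_0^1\|u\|_\infty dt$. By (P1) and Fatou's lemma,
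\be\label{eq:I}
I(u)\ge\limsup_{j\to\infty}\int_{\T^3}\big(p\cdot(X^j(x+h)-X^j(x))\big)^+dx\ge0.
\ee
This holds for every realization, however turbulent. It remains to find an event, of probability bounded below, on which $I(u)\ge1$.

Take $(k,e)$ from Lemma \ref{lem:shear}, and consider the exact solution
$$
U(x,t)=b\exp(-4\pi^2|k|^2\nu t)\,e\sin(2\pi k\cdot x).
$$
Its time one map is $\Phi(x)=x+b'e\sin(2\pi k\cdot x)$, where $b'\ge b\exp(-12\pi^2)$ because $\nu\le1$. Hence
$$
\int_{\T^3}\big(p\cdot(\Phi(x+h)-\Phi(x))\big)^+dx\ge\frac{2c_0b'}{\pi}-\frac14\ge2
$$
if $b$ is a large absolute constant. We have $|DU|\le K:=6\pi b$. By Gronwall's inequality, incompressibility of $u^j$, and \eqref{eq:weakstrong},
$$
\limsup_{j\to\infty}\int_{\T^3}|X^j-\Phi|\,dx\le \exp(K)\int_0^1\|u-U\|_1\,dt\le \exp(2K)\|u(0)-U(0)\|_2.
$$
Let $\delta=\exp(-2K)/2$. By \eqref{eq:I}, we get $I(u)\ge1$ whenever $\|u(0)-U(0)\|_2\le\delta$. Therefore
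$$
\E I(u)\ge c(\mu):=\min_{(k,e)\in\cS}\mu\big\{a\ \big|\ \|a-b\,e\sin(2\pi k\cdot x)\|_2\le\delta\big\}>0.
$$
This constant does not depend on $\nu$, $p$ or $h$.
\end{proof}

\section{Conclusions}

For the randomly stirred three dimensional Navier--Stokes equations, including the force of Yakhot and Orszag, we proved that the G-equation has a deterministic turbulent flame speed which grows linearly with the intensity. Hence Yakhot's law fails at every fixed Reynolds number, and the propagation anomaly holds. For isotropic renewing flows, roughness and loss of memory do not produce an intermediate rate. For restarted Navier--Stokes turbulence, the linear lower bound survives the limit of infinite Reynolds number. No open channel is needed in any of these cases: the burnt region is connected, and its leading point is repeatedly overtaken by other burnt points.

We leave open whether the constant $c$ in Theorem \ref{theo:main} can be chosen independently of the viscosity. Our proof erases the memory of the flow by waiting until the fluid is almost at rest, which takes a very long time when $\nu$ is small. A uniform bound along these lines would require control of the Lagrangian correlation time in developed turbulence.

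\end{document}
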